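\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\J}{\mathbb{I}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Large deviations in the whole range for a Kac-type kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tails of the solution of a Kac-type kinetic equation whose initial datum is normally attracted by a stable law of index $\al<2$. Assuming only that the collision coefficients have a moment of order $\al$, we prove a tail formula which is uniform in time. It gives a necessary and sufficient condition for the large deviation asymptotics of Bassetti and Ladelli. Under mild further assumptions we find the exact asymptotics at all the levels, beyond the typical size of the solution, at which that condition fails. For $\al=2$ we prove a uniform approximation of Nagaev type.
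\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the tails of the solution $\rho_t$ of the one dimensional kinetic equation
\begin{equation}\label{eq}
\partial_t\rho_t+\rho_t=Q^+(\rho_t,\rho_t),\qquad \rho_0=\bar\rho_0 .
\end{equation}
Here $\bar\rho_0$ is a probability measure on $\RE$, and $Q^+(\rho,\rho)$ is the law of $LX_1+RX_2$, where $X_1$, $X_2$ and the vector of collision coefficients $(L,R)$ are independent and $X_1,X_2$ have law $\rho$. The equation goes back to Kac \cite{Kac}, and it includes dissipative Maxwell models and models of wealth exchange, see \cite{BLM,BCG}. Its solution is the law of a sum $V_t$ of i.i.d.\ random variables with random weights. We write $H_t$ for the largest modulus of a summand.

Let $\bar\rho_0\{|v|>x\}\sim c_0x^{-\al}$ with $\al<2$. The size of $V_t$ is governed by the spectral function $\mu(s)=(\E[L^s+R^s]-1)/s$. If $\mu$ is decreasing at $\al$, then $e^{-\mu(\al)t}V_t$ converges in law \cite{BL12,BCG}. The boundary case $\mu'(\al)=0$ was solved in \cite{BBM}, and the case $\mu'(\al)>0$ in \cite{BKM}.

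Large deviations were studied by Bassetti and Ladelli \cite[Theorem 3.1]{BL13}. In analogy with Heyde's theorem for i.i.d.\ sums \cite{Heyde}, they proved that
\begin{equation}\label{BL}
P\{e^{-\mu(\al)t}|V_t|>x_t\}\sim P\{e^{-\mu(\al)t}H_t>x_t\}\sim c_0x_t^{-\al}\qquad(t\to+\infty),
\end{equation}
assuming that $\mu(\delta)<\mu(\al)$ for some $\delta>\al$ and that $\mu(2\al)<+\infty$. They allow every $x_t\to+\infty$ if $\mu(2\al)<\mu(\al)$ and $2\al\mu(\al)>-1$. Otherwise they require $x_t$ to grow polynomially or exponentially fast. The case $\al=2$ is left open there. We know of no later improvement of this theorem.

Our first result, Theorem \ref{thmA}, says that \emph{if $\mu(\al)<+\infty$, then there is an explicit L\'evy process $\xi$, with mean $\al^2\mu'(\al)$, such that
\[
x^\al P\{e^{-\mu(\al)t}|V_t|>x\}=c_0\,P\Big\{\sup_{s\le t}\xi_s\le\al\log x\Big\}+o(1)\qquad(x\to+\infty)
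\]
uniformly in $t\ge0$, and the same holds for $H_t$.} This determines exactly the levels $x_t\to+\infty$ for which \eqref{BL} is true. In particular, \eqref{BL} holds for all of them if and only if $\mu'(\al)<0$. When $\mu'(\al)\ge0$ there are large deviations which \eqref{BL} does not describe. Theorems \ref{thmB} and \ref{thmC} give their exact asymptotics, all the way down to the typical size of $V_t$. Theorem \ref{thmD} treats $\al=2$.

Several ideas are borrowed. The condition $\mu'(\al)<0$ is the one in Biggins' martingale convergence theorem \cite{Biggins}. Second moments under a barrier are a standard tool for branching random walks, see \cite{AS}. In the proof of Theorem \ref{thmC} we treat the nonlinear part of the equation as a source term, as in Goldie's implicit renewal theory \cite{Goldie}. The analysis of the resulting transform near the critical exponent follows an idea used for the Fisher--KPP equation in \cite{BBD,Brunet}. For the maximum of a branching random walk, asymptotics of the same shape as parts (i) and (ii) of Theorem \ref{thmC} were obtained in \cite{CL} and \cite{Luo}; see also \cite{Ghosh} for maxima with a perturbed last step. Those results do not cover the signed sum $V_t$, and we do not use them.

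Section \ref{S2} recalls the representation of the solution and the limit theorems that we need. The results are stated in Section \ref{S3}. Section \ref{S4} contains two estimates for sums with deterministic weights, and Section \ref{S5} contains the proofs of the theorems.

\section{Probabilistic representation and self-similar asymptotics}\label{S2}

As in \cite{BL13}, $L$ and $R$ are non-negative and $P\{L>0\}+P\{R>0\}>1$. We put
\[
\CS(s):=\E[L^s+R^s]-1,\qquad \mu(s):=\CS(s)/s,
\]
where vanishing coefficients are omitted, so that $\CS(0)>0$. We also use complex $s$. At the end of the domain of $\CS$, derivatives are taken from the left and may equal $+\infty$.

Let $X$ have law $\bar\rho_0$. We say that \emph{$(\mathrm H_\al)$ holds} if $0<\al<2$, $\CS(\al)<+\infty$,
\begin{equation}\label{tails}
\lim_{x\to+\infty}x^\al P\{\pm X>x\}=c_0^\pm<+\infty,
\end{equation}
$c_0:=c_0^++c_0^->0$, and the usual centering conditions are met: $\E X=0$ if $\al>1$, while for $\al=1$ we ask that $c_0^+=c_0^-$ and that $\E[X;|X|<x]$ have a finite limit.

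The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{The branching representation}
Start with one particle of weight $1$. Each particle lives for an exponential time of mean $1$. A particle of weight $\beta$ is then replaced by two particles of weights $\beta L$ and $\beta R$, with a fresh copy of $(L,R)$. Particles of weight zero are discarded. Let $\CN_t$ be the finite set of particles alive at time $t$, let $\beta_u$ be their weights, and let $X_u$ be i.i.d.\ copies of $X$, independent of the particle system. Set
\[
V_t:=\sum_{u\in\CN_t}\beta_uX_u,\quad H_t:=\max_{u\in\CN_t}\beta_u|X_u|,\quad
M_t(s):=\sum_{u\in\CN_t}\beta_u^s,\quad W_t(s):=e^{-\CS(s)t}M_t(s),
\]
with $\max\emptyset=0$. Then $V_t$ has law $\rho_t$, and $W_t(s)$ is a martingale of mean $1$ whenever $\CS(s)<+\infty$, see \cite{BLM,BBM,BKM}.

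\subsection{The associated L\'evy process}
Let $\CS(\al)<+\infty$ and define a finite measure $\Pi$ by
\[
\int f\,d\Pi:=\E[L^\al f(\al\log L)+R^\al f(\al\log R)].
\]
Let $\xi$ be the compound Poisson process with jump measure $\Pi$ (jumps of size zero are allowed), plus the drift $-\CS(\al)t$. We write
\[
\bar\xi_t:=\sup_{s\le t}\xi_s,\qquad q_t(a):=P\{\bar\xi_t\le a\}.
\]
The negative part of $\xi_1$ is integrable. Its mean and variance are
\[
\al\CS'(\al)-\CS(\al)=\al^2\mu'(\al)\in(-\infty,+\infty],\qquad \sigma^2:=\al^2\CS''(\al)\in[0,+\infty].
\]
The process is deterministic only if $L,R\in\{0,1\}$ a.s. In that case $\xi_t=-\CS(0)t$ and $\mu'(\al)<0$.

For $u\in\CN_t$ and $s\le t$, let $w_u(s):=e^{-\CS(\al)s}\beta_{u(s)}^\al$, where $u(s)$ is the ancestor of $u$ alive at time $s$. Summing over the number and the times of the splittings along a line of descent gives the well-known many-to-one formula: for measurable $F\geq 0$,
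\begin{equation}\label{m21}
\E\sum_{u\in\CN_t}w_u(t)\,F\big((\log w_u(s))_{s\le t}\big)=\E F\big((\xi_s)_{s\le t}\big).
\end{equation}

\subsection{Convergence to self-similar solutions}
Suppose that $\CS(\al)<+\infty$ and $\mu'(\al)>0$. Since $\mu(0+)=+\infty$ and $s^2\mu'(s)$ is strictly increasing, there is a unique $\ga\in(0,\al)$ with $\mu'(\ga)=0$, that is, $\CS'(\ga)=\mu(\ga)$. Put
\[
r_t:=(1+t)^{-3/(2\ga)}e^{\mu(\ga)t}.
\]
We call $(L,R)$ \emph{non-lattice} if $P\{L,R\in ab^{\mathbb Z}\cup\{0\}\}<1$ for all $a>0$ and $b>1$. The next statement is a special case of the main theorem of \cite{BKM}. The moment conditions on $(L,R)$ required there hold because $\CS$ is finite beyond $\ga$.

\begin{theorem}[\cite{BKM}]\label{thmBKM}
Let $\al<2$, $\CS(\al)<+\infty$, $\mu'(\al)>0$, and let $(L,R)$ be non-lattice. Let $\E|X|^p<+\infty$ for some $p\in(\ga,2]$, with $\E X=0$ if $p>1$. Then $V_t/r_t$ converges in law to a non-constant random variable $Z$.
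\end{theorem}

Under $(\mathrm H_\al)$ the assumption on $X$ holds for any $p\in(\ga,\al)$. For data of finite variance we use the following fact.

\begin{proposition}[\cite{BL12}; {\cite[Proposition 5.2]{BL13}}]\label{propW}
If $\mu(\delta)<\mu(2)<+\infty$ for some $\delta>2$, then $W_\infty(2):=\lim_tW_t(2)$ has mean $1$ and a finite moment of order $\delta/2$.
\end{proposition}

\section{Main results: the tails of $\rho_t$}\label{S3}

\begin{theorem}[Uniform tail formula]\label{thmA}
Let $(\mathrm H_\al)$ hold. Then
\begin{align*}
&\lim_{x\to+\infty}\ \sup_{t\ge0}\big|x^\al P\{\pm e^{-\mu(\al)t}V_t>x\}-c_0^\pm\,q_t(\al\log x)\big|=0,\\
&\lim_{x\to+\infty}\ \sup_{t\ge0}\big|x^\al P\{e^{-\mu(\al)t}H_t>x\}-c_0\,q_t(\al\log x)\big|=0 .
\end{align*}
\end{theorem}

\begin{corollary}[The exact range of \eqref{BL}]\label{cor}
Let $(\mathrm H_\al)$ hold and let $x_t\to+\infty$. Then \eqref{BL} holds if and only if $P\{\bar\xi_t>\al\log x_t\}\to0$. In particular:
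\begin{itemize}
\item[(i)] \eqref{BL} holds for every $x_t\to+\infty$ if and only if $\mu'(\al)<0$. In this case every limit in law $V_\infty$ of $e^{-\mu(\al)t}V_t$ satisfies $P\{|V_\infty|>x\}\sim c_0x^{-\al}$.
\item[(ii)] If $\mu'(\al)\ge0$ and $\CS''(\al)<+\infty$, then \eqref{BL} holds if and only if
\[
(\log x_t-\al\mu'(\al)t)/\sqrt t\to+\infty .
\]
\end{itemize}
\end{corollary}

\begin{remark}
By the convexity of $\CS$, the inequality $\mu(\delta)<\mu(\al)$ for some $\delta>\al$ implies $\mu'(\al)<0$. Thus (i) gives all the conclusions of \cite[Theorem 3.1]{BL13}, with no condition on $\CS(2\al)$, no lower bound on $\CS(\al)$ and no condition on the growth of $x_t$.
\end{remark}

In the boundary case the typical size of $e^{-\mu(\al)t}V_t$ is $t^{-1/(2\al)}$, see \cite{BBM}. One formula covers all larger levels.

\begin{theorem}[The boundary case]\label{thmB}
Let $(\mathrm H_\al)$ hold, with $\mu'(\al)=0$ and $\CS''(\al)<+\infty$. If $x_t^\al\sqrt t\to+\infty$, then
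\[
P\{e^{-\mu(\al)t}|V_t|>x_t\}\sim P\{e^{-\mu(\al)t}H_t>x_t\}\sim
\frac{c_0}{x_t^\al}\left[2\Phi\Big(\frac{\log(x_t^\al\sqrt t)}{\sigma\sqrt t}\Big)-1\right].
\]
\end{theorem}

In the next statement $V_t$ is not rescaled, and $Z_1,Z_2$ are copies of the limit $Z$ of Theorem \ref{thmBKM}, independent of each other and of $(L,R)$.

\begin{theorem}[Beyond the boundary]\label{thmC}
Let $(\mathrm H_\al)$ hold, with $\mu'(\al)>0$ and $\CS''(\al)<+\infty$, and let $(L,R)$ be non-lattice. Then
\[
\chi:=\E\big[|LZ_1|^\ga+|RZ_2|^\ga-|LZ_1+RZ_2|^\ga\big],\qquad
K(\theta):=\lim_{t\to+\infty}e^{-\CS(\theta)t}\E|V_t|^\theta\quad(\ga<\theta<\al)
\]
exist in $(0,+\infty)$. Let $h_t:=\log(x_t/r_t)\to+\infty$.
\begin{itemize}
\item[(i)] If $h_t=O(\sqrt t)$, then
\[
P\{|V_t|>x_t\}\sim\frac{2\chi}{\ga\CS''(\ga)}\,h_t\exp\Big\{-\ga h_t-\frac{h_t^2}{2\CS''(\ga)t}\Big\}.
\]
\item[(ii)] If $\log x_t=\CS'(\theta_t)t$ and $\sqrt t\min\{\theta_t-\ga,\al-\theta_t\}\to+\infty$, then
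\[
P\{|V_t|>x_t\}\sim\frac{K(\theta_t)}{\theta_t\sqrt{2\pi\CS''(\theta_t)t}}\;e^{\CS(\theta_t)t}x_t^{-\theta_t}.
\]
\item[(iii)] If $d_t:=(\log x_t-\CS'(\al)t)/\sqrt{\CS''(\al)t}$ is bounded from below, then
\[
P\{|V_t|>x_t\}\sim P\{H_t>x_t\}\sim c_0\,\Phi(d_t)\,e^{\CS(\al)t}x_t^{-\al}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The statements hold, with the same proofs, along sequences of times. Since $\CS''$ is bounded on $[\ga,\al]$, every sequence with $x_t/r_t\to+\infty$ has a subsequence which falls under (i), (ii) or (iii). So the three cases leave no gap.
\end{remark}

Finally, let $\al=2$. The self-similar limit is now a mixture of Gaussian laws, and its tail competes with the tail of the initial datum.

\begin{theorem}[Finite variance]\label{thmD}
Let $\E X=0$ and $\E X^2=1$. Let \eqref{tails} hold with an exponent $p>2$ in place of $\al$ and with $c_0^\pm\ge0$. Assume that $\mu(\delta)<\mu(2)<+\infty$ for some $\delta>p$. Put $V_\infty:=W_\infty(2)^{1/2}N$, with $N$ an independent standard normal variable. Then, as $t\to+\infty$, uniformly in $x\ge1$,
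\[
P\{e^{-\mu(2)t}V_t>x\}=(1+o(1))\,P\{V_\infty>x\}+(c_0^++o(1))\,e^{p(\mu(p)-\mu(2))t}x^{-p}.
\]
\end{theorem}

For the Kac equation with symmetric data, $(L,R)=(|\sin\vartheta|,|\cos\vartheta|)$ with $\vartheta$ a uniform angle. If $c_0^+>0$, the theorem gives $P\{V_t>x\}\sim\bar\Phi(x)+c_0^+e^{\CS(p)t}x^{-p}$ uniformly in $x\ge1$. This is the counterpart of the classical formula for i.i.d.\ sums, see \cite{Nagaev}.

\begin{remark}
Theorem \ref{thmA} needs no lattice condition and no condition on $\CS''(\al)$. We do not prove versions of Theorems \ref{thmB} and \ref{thmC} without the conditions of this kind stated in them. Initial tails of order exactly $x^{-2}$ are not considered.
\end{remark}

\section{Large deviations for weighted sums of i.i.d.\ random variables}\label{S4}

Let $X_j$ be i.i.d.\ copies of $X$, let $b_j>0$ be finitely many weights, and set $S:=\sum_jb_jX_j$. In this section the error terms are uniform in the weights and in their number. Given $\tau>0$, we write
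\[
A_j:=\{b_j|X_j|>\tau\},\qquad \nu:=\sum_jP(A_j),\qquad Y_j:=b_jX_j\J_{A_j^c},\qquad T:=\sum_jY_j .
\]
The probability that two of the events $A_j$ occur is at most $\nu^2$. The first lemma is a form of \cite[Lemma 4.1]{BL13}, proved by Heyde's truncation.

\begin{lemma}\label{lem1}
Let $X$ be as in $(\mathrm H_\al)$. As $\lm:=\sum_jb_j^\al\to0$,
\[
P\{\pm S>1\}=c_0^\pm\lm+o(\lm),\qquad P\{\max_jb_j|X_j|>1\}=c_0\lm+o(\lm).
\]
Moreover, $P\{|S|>1\}\ge c$ whenever $\lm\ge1$.
\end{lemma}

\begin{proof}
Since $\max_jb_j\to0$, \eqref{tails} and the Bonferroni inequalities give, for fixed $y>0$,
\[
P\{\max_jb_jX_j>y\}=c_0^+y^{-\al}\lm+o(\lm),
\]
and likewise for $-X_j$ and $|X_j|$. The assumptions imply, for all $y>0$,
\[
P\{|X|>y\}\le Cy^{-\al},\qquad |\E[X;|X|\le y]|\le Cy^{1-\al},\qquad \E[X^2;|X|\le y]\le Cy^{2-\al}.
\]
Take $\tau=\lm^{1/(4\al)}$. Then $\nu^2\le C\lm^{3/2}$ and $\E T^2\le C\lm\tau^{2-\al}+C\lm^2\tau^{2-2\al}=o(\lm)$. Fix $\eps\in(0,1)$. Outside an event of probability $o(\lm)$, at most one $A_j$ occurs and $|T|\le\eps$. In that case
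\[
\max_jb_jX_j>1+\eps\ \Longrightarrow\ S>1\ \Longrightarrow\ \max_jb_jX_j>1-\eps .
\]
This proves the first assertion.

For the second, let $X_j^s$ be the symmetrization of $X_j$, so that $P\{|X_j^s|>y\}\ge c\min\{1,y^{-\al}\}$. The symmetrization inequality and L\'evy's inequality give
\[
P\{|S|>1\}\ge\tfrac14P\{\max_jb_j|X_j^s|>2\}\ge\tfrac14\big(1-e^{-c\sum_j\min\{1,b_j^\al\}}\big),
\]
and the last sum is at least $1$ when $\lm\ge1$.
\end{proof}

The second lemma is a weighted form of Nagaev's theorem. Closely related results are in \cite{PSZW}. We include a proof because we need uniformity in the weights.

\begin{lemma}\label{lem2}
Let $X$ be as in Theorem \ref{thmD} and put $b^2:=\sum_jb_j^2$. As $\lm:=\sum_jb_j^p\to0$,
\[
P\{S>1\}=(1+o(1))\bar\Phi(1/b)+(c_0^++o(1))\lm .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/\lm)$ and $\tau=\Lambda^{-3}$. From $\E X=0$ and $P\{|X|>y\}\le Cy^{-p}$ we get
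\begin{equation}\label{trunc}
\nu+\sum_j|\E Y_j|+|b^2-\operatorname{Var}T|\le C\lm\Lambda^{3p}.
\end{equation}
Let $T_j=T-Y_j$. Bernstein's inequality gives
\begin{equation}\label{bern}
P\{|T-\E T|>y\}\le2\exp\{-y^2/(2b^2+2\tau y)\},
\end{equation}
and the same bound holds for each $T_j$.

We claim that
\begin{equation}\label{Ttail}
P\{T>1\}=(1+o(1))\bar\Phi(1/b)+o(\lm).
\end{equation}
If $b^2\le1/(8\Lambda)$, both $P\{T>1\}$ and $\bar\Phi(1/b)$ are $o(\lm)$, by \eqref{bern}. Otherwise we use the Cram\'er--Feller theorem \cite{Feller}: if a sum of independent centered variables has variance $s^2$ and its terms are bounded by $\eta s$, then the probability that it exceeds $ws$, $w\ge0$, is asymptotic to $\bar\Phi(w)$ as $(1+w^3)\eta\to0$. Here $s^2=\operatorname{Var}T$, $w=(1-\E T)/s=O(\Lambda^{1/2})$ and $\eta=2\tau/s=O(\Lambda^{-5/2})$. Also $\bar\Phi(w)\sim\bar\Phi(1/b)$ by \eqref{trunc}. This proves \eqref{Ttail}.

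If $b^2\ge1/\Lambda$, then $\nu+\lm=o(\bar\Phi(1/b))$, and the lemma follows from $P\{S\ne T\}\le\nu$. Let $b^2<1/\Lambda$. Distinguishing the cases where none, one, or several of the $A_j$ occur, we find
\[
P\{S>1\}-P\{T>1\}=\sum_j\Big[P\big(A_j\cap\{b_jX_j+T_j>1\}\big)-P(A_j)P\{T_j>1\}\Big]+O(\nu^2).
\]
Fix $\eps\in(0,1)$. By \eqref{bern}, $P\{|T_j|>\eps\}\le2\lm^{\eps^2/4}$ for small $\lm$, and $\nu\lm^{\eps^2/4}+\nu^2=o(\lm)$. Since $T_j$ is independent of $X_j$, the right-hand side lies, up to $o(\lm)$, between the two sums
\[
\sum_jP\{b_jX_j>1\pm\eps\}=(c_0^++o(1))(1\pm\eps)^{-p}\lm .
\]
Let $\eps\downarrow0$.
\end{proof}

\section{Proofs}\label{S5}

\subsection{Preliminary results: truncated means of the martingale}
In this subsection we only assume $\CS(\al)<+\infty$. Write $W_t=W_t(\al)$ and $I_t(z):=\E[W_t\wedge z]$. For $a\ge0$ put
\begin{align*}
\Delta_t(a)&:=\E[e^{\xi_t-a};\bar\xi_t\le a]+\int_0^t\E\Big[\int e^{\xi_s+y-a}q_{t-s}(a-\xi_s-y)^2\,\Pi(dy);\ \bar\xi_s\le a\Big]ds,\\
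J_s(a)&:=\E\Big[\int e^{(\xi_s+y-a)/2}\,\J\{\xi_s+y\le a\}\,\Pi(dy);\ \bar\xi_s\le a\Big].
\end{align*}
Let $0=\tau_0<\tau_1<\dots$, where $\tau_1,\tau_2,\dots$ are the jump times of $\xi$. Then $S_k:=\xi_{\tau_k}$ is a random walk whose step is not a.s.\ zero.

\begin{lemma}\label{lem3}
For all $t,a\ge0$ and $z>0$,
\begin{equation}\label{sandwich}
q_t(a)-\frac{e^a}{z}\Delta_t(a)\le I_t(z)\le q_t(a)+ze^{-a}.
\end{equation}
Moreover, $\int_0^\infty J_s(a)\,ds\le C$ and $\Delta_t(a)\le C$, with $C$ independent of $t$ and $a$.
\end{lemma}

\begin{proof}
Let $W_t^a:=\sum_{u\in\CN_t}w_u(t)\J\{\sup_{s\le t}w_u(s)\le e^a\}$. By \eqref{m21}, $\E W_t^a=q_t(a)$. By Doob's inequality,
\[
P\{W_t^a\ne W_t\}\le P\{\sup_sW_s>e^a\}\le e^{-a}.
\]
This gives the upper bound. Since $W_t\wedge z\ge W_t^a-(W_t^a)^2/z$, the lower bound follows once we show that $\E(W_t^a)^2\le e^a\Delta_t(a)$.

Expand the square. The diagonal terms have total mean $\E[e^{\xi_t};\bar\xi_t\le a]$. Group the other terms according to the splitting at which the two lines of descent separate. Suppose that a particle $u$, which has respected the barrier so far, splits at time $s$, and write $w=w_u(s-)$. Given this splitting, its two subtrees make independent contributions to $W_t^a$, with means
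\[
wL^\al q_{t-s}\big(a-\log(wL^\al)\big)\quad\text{and}\quad wR^\al q_{t-s}\big(a-\log(wR^\al)\big).
\]
Twice the product of these means is at most the sum of their squares. The average of that sum over $(L,R)$ is $w^2\int e^yq_{t-s}(a-\log w-y)^2\,\Pi(dy)$. Each particle splits at rate $1$, so \eqref{m21} gives $\E(W_t^a)^2\le e^a\Delta_t(a)$.

By the compensation formula,
\[
\int_0^\infty J_s(a)\,ds\le\sum_{k\ge0}\E\big[e^{(S_k-a)/2};\max_{j\le k}S_j\le a\big].
\]
Cut the walk at the first time at which $\max_{j\le k}S_j$ is attained, and reverse time in the second piece. The last sum becomes
\[
\int_{[0,a]}e^{(y-a)/2}\,\mathcal U^+(dy)\ \int_{(-\infty,0]}e^{y/2}\,\mathcal U^-(dy),
\]
where $\mathcal U^+$ and $\mathcal U^-$ are the renewal measures of the strict ascending and the weak descending ladder heights, which may be defective. As the step is not a.s.\ zero, both measures are bounded on intervals of length one. Hence the product is bounded in $a$. Finally, $\Delta_t(a)\le1+\int_0^tJ_s(a)\,ds$.
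\end{proof}

We use two classical facts on a centered random walk $(S_k)$ with step variance $s^2\in(0,+\infty)$, see \cite{Kozlov,Doney}:
\begin{align}
P\{\max_{k\le n}S_k\le a\}&\le C(1+a)/\sqrt{1+n}&&(a\ge0),\label{rw1}\\
P\{\max_{k\le n}S_k\le a\}&\sim\sqrt{2/\pi}\;a/(s\sqrt n)&&(a\to+\infty,\ a=o(\sqrt n)).\label{rw2}
\end{align}
Also, by the Kolmogorov--Rogozin inequality \cite{Petrov}, if $\xi$ is not deterministic then
\begin{equation}\label{KR}
\sup_yP\{y\le\xi_t\le y+1\}\le C/\sqrt t .
\end{equation}

\begin{lemma}\label{lem4}
Let $\mu'(\al)=0$ and $\CS''(\al)<+\infty$. If $a\to+\infty$ and $a=o(\sqrt t)$, then
\[
q_t(a)\sim\sqrt{\frac2\pi}\,\frac a{\sigma\sqrt t},\qquad \Delta_t(a)\le C\Big(\frac1t+\frac{a\log t}{t^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
If $\CS(\al)\ge0$, then $\bar\xi_{\tau_n}=\max_{k\le n}S_k$. If $\CS(\al)<0$, then $\bar\xi_{\tau_{n+1}-}$ is distributed as the sum of $\max_{k\le n}S_k$ and an independent exponential variable. The walk is centered, with step variance $\sigma^2\E\tau_1$, and $P\{|\tau_n-n\E\tau_1|>\eps n\}$ decays exponentially. So \eqref{rw2} and the monotonicity of $\bar\xi$ give the first assertion.

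Looking at integer times, we get from \eqref{rw1} that $q_s(y)\le C(1+y)/\sqrt{1+s}$ for $y\ge0$, and the same for $-\xi$. It follows that
\begin{equation}\label{ballot}
P\{\bar\xi_s\le a,\ j\le a-\xi_s\le j+1\}\le C(1+a)(1+j)s^{-3/2}\qquad(j\ge0).
\end{equation}
Indeed, on this event the path stays below $a$ on the first third of $[0,s]$, the increments read backwards from time $s$ stay above $-j-1$ on the last third, and the increment over the middle third lies in an interval of length one determined by the other two. The three pieces are independent, and \eqref{KR} applies to the middle one.

Since $\int(1+|y|)\Pi(dy)<+\infty$, summing \eqref{ballot} over $j$ shows that $\E[e^{\xi_s-a};\bar\xi_s\le a]$ and $J_s(a)$ are at most $C(1+a)s^{-3/2}$. Moreover, $e^{-y}q_{t-s}(y)^2\le Ce^{-y/2}/(1+t-s)$ for $y\ge0$. Therefore
\[
\Delta_t(a)\le Cat^{-3/2}+C\int_0^t\frac{J_s(a)}{1+t-s}\,ds .
\]
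Use Lemma \ref{lem3} on $[0,t/2]$ and the pointwise bound for $J_s(a)$ on $[t/2,t]$.
\end{proof}

\subsection{Preliminary results: the Mellin transform}
In this subsection the hypotheses of Theorem \ref{thmC} are in force. Put
\[
U_t:=V_t/r_t,\qquad \ell_t:=\frac3{2\ga}\log(1+t),\qquad \phi(z):=\CS(z)-z\mu(\ga),\qquad \vs^2:=\CS''(\ga).
\]
Then $\phi(\ga)=\phi'(\ga)=0$, $\phi''(\ga)=\vs^2>0$, and $\phi>0$ elsewhere on $(0,\al]$. Let $D_z(a,b):=|a|^z+|b|^z-|a+b|^z$, and let $U_t',U_t''$ be copies of $U_t$, independent of each other and of $(L,R)$. Define
\[
m_t(z):=\E|U_t|^z,\qquad g_t(z):=\E D_z(LU_t',RU_t''),\qquad G_t(z):=e^{-z\ell_t}g_t(z).
\]
Subadditivity for $p\le1$, and the von Bahr--Esseen inequality for $p>1$, give
\begin{equation}\label{vBE}
\E|V_t|^p\le2e^{\CS(p)t}\E|X|^p\qquad(0<p<\al).
\end{equation}
So for $0<\re z<\al$ these functions are analytic, and we may integrate $|v|^z$ against the integrated form of \eqref{eq}. We obtain, for almost every $t$ in the first line and every $t$ in the second,
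\begin{gather}
\partial_tm_t(z)=(\phi(z)+z\ell_t')\,m_t(z)-g_t(z),\label{ode}\\
e^{-z\ell_t}m_t(z)=e^{\phi(z)t}m_0(z)-\int_0^te^{\phi(z)(t-s)}G_s(z)\,ds.\label{duhamel}
\end{gather}

\begin{lemma}\label{lem5}
\begin{itemize}
\item[(i)] $\sup_tm_t(r)<+\infty$ for $0<r<\ga$.
\item[(ii)] Uniformly on compact subsets of $\{0<\re z<\min(\al,2\ga)\}$, one has $g_t(z)\to g(z):=\E D_z(LZ_1,RZ_2)$, and
\[
|G_t(z)|\le Ce^{-\ell_t\re z},\qquad |G_t'(z)|\le C(1+\ell_t)e^{-\ell_t\re z}.
\]
\item[(iii)] $|G_t(z)|\le Ce^{(\phi(\re z)-c)t}$ on compact subsets of $\{\ga<\re z\le\al\}$. A bound of the same form holds for $G_t'$ on compact subsets of the open strip.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=\re z$. If $|b|\le|a|=1$, then $|D_z(a,b)|\le C(|b|+|b|^\theta)$. By homogeneity, $|D_z(a,b)|\le C|ab|^{\theta/2}$ for all $a,b$, locally uniformly in $0<\theta\le2$. Since $2(LR)^{\theta/2}\le L^\theta+R^\theta$,
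\begin{equation}\label{gbound}
|g_t(z)|\le C\,m_t(\theta/2)^2\qquad(0<\theta\le\al).
\end{equation}

(i) The family $(U_t)_{t\ge0}$ is tight by Theorem \ref{thmBKM} and \eqref{vBE}. Moreover,
\[
m_t(r/2)\le A^{r/2}+\big(m_t(r)P\{|U_t|>A\}\big)^{1/2}.
\]
Taking $A$ large, we get $|g_t(r)|\le\frac12\phi(r)m_t(r)+C_1$ for some constant $C_1$. By \eqref{ode}, $\partial_tm_t(r)\ge\frac12\phi(r)m_t(r)-C_1$. If $m_t(r)$ ever exceeded $2C_1/\phi(r)$, it would grow exponentially from then on. This is impossible, because $m_t(\ga)\le C(1+t)^{3/2}$ by \eqref{vBE}.

(ii) By (i), the variables $D_z(LU_t',RU_t'')$ are bounded in $L^{1+\eps}$ for some $\eps>0$. Hence $g_t\to g$ pointwise. By \eqref{gbound}, the analytic functions $g_t$ are locally bounded, uniformly in $t$. Vitali's theorem and Cauchy's estimate give the rest.

(iii) Put $p=\max\{\ga,\theta/2\}<\theta$. By \eqref{gbound}, Jensen's inequality and \eqref{vBE},
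\[
|G_t(z)|\le Ce^{\theta(\mu(p)-\mu(\ga))t}.
\]
Now $\phi(\theta)=\theta(\mu(\theta)-\mu(\ga))$, and $\mu$ is strictly increasing on $[\ga,\al]$. For the derivative, use Cauchy's estimate on small discs.
\end{proof}

In particular $\chi=g(\ga)$ is finite, and
\[
B(z):=m_0(z)-\int_0^\infty G_s(z)\,ds
\]
is analytic for $2\ga/3<\re z<\min(\al,2\ga)$. By \eqref{duhamel} and Lemma \ref{lem5}, the limit $K(\theta)\ge0$ exists for all $\theta\in(0,\al)$, and
\begin{equation}\label{Kform}
K(\theta)=m_0(\theta)-\int_0^\infty e^{-\phi(\theta)s}G_s(\theta)\,ds .
\end{equation}

\begin{lemma}\label{lem6}
One has $\chi>0$ and $B(\ga)=0$. The function $K$ is continuous and positive on $(\ga,\al)$, and, as $\eps\downarrow0$,
\[
K(\ga+\eps)\sim2\sqrt{2\pi}\,\vs\chi\,\eps,\qquad K(\al-\eps)\sim\al c_0/\eps .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: $\chi\ne0$.} Integrate \eqref{ode} over $[t,t+1]$ and let $t\to+\infty$. By Lemma \ref{lem5},
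\[
\phi(z)\,\E|Z|^z=g(z)\qquad(0<\re z<\ga).
\]
The function $\phi$ has a double zero at $\ga$. It has no other zero on the line $\re z=\ga$, since $\re\phi(\ga+iv)<0$ for $v\ne0$ by the non-lattice assumption.

Suppose that $g(\ga)=0$. The non-decreasing function $A(y)=\E[|Z|^{\ga+1};1<|Z|\le e^y]$ has Laplace--Stieltjes transform $\E[|Z|^{\ga+1-s};|Z|>1]$ for $\re s>1$. This transform extends analytically across $\re s=1$, except for at most a simple pole at $s=1$. By the Wiener--Ikehara theorem \cite{Korevaar}, $e^{-y}A(y)$ has a finite limit. Hence $P\{|Z|\ge x\}\le Cx^{-\ga}$ for all $x>0$.

Put $\Lambda_t=M_t(\al)/r_t^\al$. The last assertion of Lemma \ref{lem1}, applied conditionally on the weights, gives $P\{\Lambda_t\ge x^\al\}\le CP\{|U_t|>x\}$. Therefore, for every $b>0$,
\[
\limsup_t\E[1\wedge b^\al\Lambda_t]\le\int_0^1\limsup_tP\{\Lambda_t>y/b^\al\}\,dy\le Cb^\ga\int_0^1y^{-\ga/\al}dy\le Cb^\ga .
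\]
By the branching property, $\Lambda_{T+t}=\sum_{u\in\CN_T}(\beta_ur_t/r_{T+t})^\al\Lambda_t^{(u)}$, with independent copies $\Lambda_t^{(u)}$ of $\Lambda_t$. Also $r_t/r_{T+t}\to e^{-\mu(\ga)T}$. Conditioning on the system at time $T$, we get
\[
\limsup_t\E[1\wedge\Lambda_t]\le\E[1\wedge CW_T(\ga)].
\]
The L\'evy process associated with the exponent $\ga$ is centered and not deterministic, so it is unbounded from above. The upper bound in \eqref{sandwich}, with $\ga$ in place of $\al$, then shows that $W_T(\ga)\to0$ in probability. Thus $\Lambda_t\to0$ in probability. By Lemma \ref{lem1}, $U_t\to0$ in probability, which contradicts Theorem \ref{thmBKM}.

\underline{Step 2: behavior at $\ga$.} Let $\eps\to0$, with either sign. Then $\phi(\ga+\eps)\sim\vs^2\eps^2/2$ and $\phi(\ga+\eps)^{\eps}\to1$. We substitute $s=y/\phi(\ga+\eps)$ and use Lemma \ref{lem5}(ii), dominated convergence and $\int_0^\infty(1-e^{-y})y^{-3/2}dy=2\sqrt\pi$. This gives
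\[
K(\ga+\eps)-B(\ga+\eps)=\int_0^\infty\big(1-e^{-\phi(\ga+\eps)s}\big)G_s(\ga+\eps)\,ds=\sqrt{2\pi}\,\vs\chi|\eps|+o(\eps).
\]
By Lemma \ref{lem5}(i), $K=0$ on $(0,\ga)$. Taking $\eps<0$ therefore yields $B(\ga)=0$ and $B'(\ga)=\sqrt{2\pi}\,\vs\chi$. Taking $\eps>0$ then yields the stated asymptotics. Since $K\ge0$ and $\chi\neq0$, we have $\chi>0$.

\underline{Step 3: the other properties of $K$.} By \eqref{Kform} and Lemma \ref{lem5}(iii), $K$ is continuous on $(\ga,\al)$, and $K(\al-\eps)=\E|X|^{\al-\eps}+O(1)\sim\al c_0/\eps$.

The function $\Gamma(\theta)=\limsup_tt^{-1}\log\E|V_t|^\theta\le\CS(\theta)$ is convex on $(\ga,\al)$. If $K(\theta)>0$, then $\Gamma(\theta)=\CS(\theta)$. If $K(\theta)=0$, then
\[
e^{-\CS(\theta)t}\E|V_t|^\theta=\int_t^\infty e^{-\phi(\theta)s}G_s(\theta)\,ds=O(e^{-ct}),
\]
so $\Gamma(\theta)<\CS(\theta)$. Being finite near $\al$, the convex function $\Gamma$ is finite and continuous on $(\ga,\al)$. The non-empty set $\{K>0\}=\{\Gamma=\CS\}$ is thus both open and closed in $(\ga,\al)$, and so it is the whole interval.
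\end{proof}

We return from transforms to tails by the smoothing argument of local limit theory, see \cite{Stone}. Let $\CK$ be the class of functions
\[
k(y)=\frac1{2\pi}\int e^{ivy}\hat k(v)\,dv,\qquad \hat k\in C_c^\infty(\RE).
\]
It is dense in the Schwartz space and contains a function $k_0\ge\J_{[0,1]}$. Given $\theta=\theta_t\in[\ga,\al)$ and $k\in\CK$, put
\begin{equation}\label{Fdef}
\begin{split}
F_t(y)&:=\E\big[|U_t|^\theta k(\log|U_t|-y)\big]=\frac1{2\pi}\int\hat k(v)e^{-ivy}m_t(\theta+iv)\,dv,\\
e_t(y)&:=\E\big[|U_t|^\theta;\ y\le\log|U_t|\le y+1\big].
\end{split}
\end{equation}

\begin{lemma}\label{lem7}
Let $N_t>0$. Suppose that $F_t(h_t)/N_t\to\hat k(0)$ for every $k\in\CK$, and that $e_t(h_t+y)\le CN_t(1+|y|)$ for all $y$ and all large $t$. Then $P\{|U_t|>e^{h_t}\}\sim N_te^{-\theta h_t}/\theta$.
\end{lemma}

\begin{proof}
Let $\eta_t(dy)=N_t^{-1}\E[|U_t|^\theta;\log|U_t|-h_t\in dy]$. By the second assumption these measures are vaguely relatively compact, every limit point is tempered, and integrals of Schwartz functions pass to the limit. By the first assumption every limit point agrees with Lebesgue measure on $\CK$, and so is Lebesgue measure. Using the second assumption again for large $y$, we get
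\[
e^{\theta h_t}N_t^{-1}P\{|U_t|>e^{h_t}\}=\int_{(0,\infty)}e^{-\theta y}\,\eta_t(dy)=\frac1\theta+o(1).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $z=x^\al$. Condition on the particle system and apply Lemma \ref{lem1} to the weights $e^{-\mu(\al)t}\beta_u/x$, for which $\lm=W_t/z$. Separating the cases $\lm\le\eps$ and $\lm>\eps$, we obtain, for small $\eps>0$ and all $t,x$,
\begin{equation}\label{transfer}
\begin{split}
\big|zP\{\pm e^{-\mu(\al)t}V_t>x\}-c_0^\pm I_t(z)\big|&\le\omega(\eps)I_t(z)+(1+c_0)\,zP\{W_t>\eps z\}\\
&\le\omega(\eps)I_t(z)+\frac{2(1+c_0)}\eps\big(I_t(\eps z)-I_t(\eps z/2)\big),
\end{split}
\end{equation}
where $\omega(\eps)\to0$ as $\eps\to0$. The same holds for $H_t$, with $c_0$ in place of $c_0^\pm$.

Next we show that, for every $A>0$,
\begin{equation}\label{flat}
\lim_{a\to+\infty}\ \sup_t\big[q_t(a+A)-q_t(a-A)\big]=0 .
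\end{equation}
If $\xi$ is deterministic, then $\bar\xi_t=0$ and this is clear. Otherwise fix $T$. On the event $\{\bar\xi_T\le a-A<\bar\xi_t\}$ we have $t>T$ and $\bar\xi_t=\xi_T+\sup_{T\le s\le t}(\xi_s-\xi_T)$. The two summands are independent. By \eqref{KR}, the supremum in \eqref{flat} is at most $P\{\bar\xi_T>a-A\}+C(1+A)/\sqrt T$. Let $a\to+\infty$ and then $T\to+\infty$.

By Lemma \ref{lem3}, for $\log z\ge A$,
\[
q_t(\log z-A)-Ce^{-A}\le I_t(z)\le q_t(\log z+A)+e^{-A}.
\]
Together with \eqref{flat}, this gives $\sup_t|I_t(\eps z)-q_t(\log z)|\to0$ as $z\to+\infty$, for each fixed $\eps>0$. Since $I_t\le1$, the theorem follows by letting $z\to+\infty$ and then $\eps\to0$ in \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is immediate from Theorem \ref{thmA}.

If $\mu'(\al)<0$, then $\sup_s\xi_s<+\infty$ a.s., so $q_t(a)\to1$ as $a\to+\infty$, uniformly in $t$. This gives \eqref{BL}. By uniformity and the portmanteau theorem it also gives the tail of $V_\infty$. If $\mu'(\al)\ge0$, then $\sup_s\xi_s=+\infty$ a.s. Hence $q_t(\al\log x_t)\to0$ when $x_t$ grows slowly enough, and \eqref{BL} fails.

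Now let $\sigma<+\infty$. If $\mu'(\al)=0$, the invariance principle gives
\begin{equation}\label{clt0}
\sup_{a\ge0}\Big|q_t(a)-2\Phi\Big(\frac a{\sigma\sqrt t}\Big)+1\Big|\to0 .
\end{equation}
If $\mu'(\al)>0$, then $\bar\xi_t-\xi_t$ is tight, being distributed as $-\inf_{s\le t}\xi_s$. The central limit theorem gives
\begin{equation}\label{clt1}
\sup_a\Big|q_t(a)-\Phi\Big(\frac{a-\al^2\mu'(\al)t}{\sigma\sqrt t}\Big)\Big|\to0 .
\end{equation}
These two relations prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $z=x_t^\al$ and $a=\log(z\sqrt t)\to+\infty$. Passing to subsequences, we may assume that $a/\sqrt t$ has a limit in $[0,+\infty]$. If the limit is positive, the result follows from Theorem \ref{thmA} and \eqref{clt0}.

If it is zero, then Lemmas \ref{lem3} and \ref{lem4} give
\[
|I_t(z)-q_t(a)|\le\frac1{\sqrt t}+\sqrt t\,\Delta_t(a)\le C\Big(\frac1{\sqrt t}+\frac{a\log t}t\Big)=o\Big(\frac a{\sqrt t}\Big).
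\]
Hence $I_t(z)\sim\sqrt{2/\pi}\,a/(\sigma\sqrt t)\sim2\Phi(a/(\sigma\sqrt t))-1$. Applying this with $\eps z$ in place of $z$ shows that $I_t(\eps z)\sim I_t(z)$ for each fixed $\eps>0$. Divide \eqref{transfer} by $I_t(z)$, and let $t\to+\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The constants were treated in Lemma \ref{lem6}. Part (iii) follows from \eqref{clt1} and Theorem \ref{thmA} with $x=e^{-\mu(\al)t}x_t$.

For the other parts write $z=\theta+iv$ and $\psi=\psi(v):=\phi(\theta+iv)-\phi(\theta)$. From now on $v$ ranges over an arbitrary fixed interval $[-A,A]$. We have
\[
-\re\psi(v)=\E\big[L^\theta(1-\cos(v\log L))+R^\theta(1-\cos(v\log R))\big].
\]
The vector $(L,R)$ is non-lattice, and $\CS''$ is continuous on the strip $\ga\le\re z\le\al$. Therefore, uniformly in $\theta\in[\ga,\al]$,
\begin{equation}\label{psi}
\begin{gathered}
\re\psi(v)\le-cv^2,\qquad|\psi(v)|\le C\big((\theta-\ga)|v|+v^2\big),\\
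\psi(v)=iv\phi'(\theta)-\tfrac12\CS''(\theta)v^2+o(v^2)\quad(v\to0).
\end{gathered}
\end{equation}

\underline{Proof of (ii).} Let $\theta=\theta_t$ and $n_t(v):=e^{-\phi(\theta)t-z\ell_t}m_t(z)$. We claim that
\begin{equation}\label{L1}
\int_{-A}^A\big|n_t(v)-K(\theta)e^{\psi t}\big|\,dv=o\big(K(\theta)/\sqrt t\big).
\end{equation}
By \eqref{duhamel} and \eqref{Kform}, $n_t-K(\theta)e^{\psi t}=E_1-E_2-E_3$, where
\begin{align*}
E_1&=e^{\psi t}\big(m_0(z)-m_0(\theta)\big),\\
E_2&=\int_0^{t/2}e^{\psi(t-s)}e^{-\phi(\theta)s}\big[G_s(z)-G_s(\theta)+(1-e^{\psi s})G_s(\theta)\big]ds,\\
E_3&=\int_{t/2}^te^{\psi(t-s)}e^{-\phi(\theta)s}G_s(z)\,ds-e^{\psi t}\int_{t/2}^\infty e^{-\phi(\theta)s}G_s(\theta)\,ds .
\end{align*}
Note that $|1-e^{\psi s}|\le|\psi|s$. We may assume that $\theta_t$ converges.

\emph{Case 1: the limit is in $(\ga,\al)$.} By Lemma \ref{lem5}(iii), $|E_1|+|E_2|\le C|v|e^{-cv^2t}$ and $|E_3|\le Ce^{-ct}$. The integral in \eqref{L1} is $O(1/t)$, while $K(\theta)\ge c$.

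\emph{Case 2: $\eps=\al-\theta\to0$.} We have $|m_0(z)-m_0(\theta)|\le|v|\,\E[|X|^\theta|\log|X||]\le C|v|\eps^{-2}$. By Lemma \ref{lem5}(iii), $|E_2|+|E_3|\le Ce^{-cv^2t}+Ce^{-ct}$. The integral is $O(\eps^{-2}t^{-1}+t^{-1/2})$. This suffices, since $K(\theta)\asymp1/\eps$ and $\eps\sqrt t\to+\infty$.

\emph{Case 3: $\eps=\theta-\ga\to0$.} Now $\phi(\theta)\ge c\eps^2$, and $\int_0^\infty s^{-1/2}e^{-c\eps^2s}ds=C/\eps$. Lemma \ref{lem5}(ii) and \eqref{psi} give
\begin{align*}
|E_1|+|E_2|&\le Ce^{-cv^2t}\big(|v|+|\psi|/\eps\big)\le Ce^{-cv^2t}\big(|v|+v^2/\eps\big),\\
|E_3|&\le Ct^{-3/2}\int_0^{t/2}e^{-cv^2s}ds+Ct^{-1/2}e^{-cv^2t}.
\end{align*}
The integral is $O(t^{-1}+\eps^{-1}t^{-3/2})$. This suffices, since $K(\theta)\asymp\eps$ and $\eps\sqrt t\to+\infty$. So \eqref{L1} is proved.

Since $h_t=\phi'(\theta)t+\ell_t$, formula \eqref{Fdef} reads
\[
F_t(h_t+y)=\frac{e^{\phi(\theta)t+\theta\ell_t}}{2\pi}\int\hat k(v)\,e^{-iv(\phi'(\theta)t+y)}\,n_t(v)\,dv .
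\]
Put $N_t=e^{\phi(\theta)t+\theta\ell_t}K(\theta)/\sqrt{2\pi\CS''(\theta)t}$. By \eqref{L1}, \eqref{psi} and the substitution $v=\zeta/\sqrt t$, we get $F_t(h_t)/N_t\to\hat k(0)$ and $\sup_y|F_t(y)|\le CN_t$. The choice $k=k_0$ gives $\sup_ye_t(y)\le CN_t$. Lemma \ref{lem7} now proves (ii), because $e^{\phi(\theta)t+\theta\ell_t-\theta h_t}=e^{\CS(\theta)t}x_t^{-\theta}$.

\underline{Proof of (i).} Take $\theta=\ga$ and $t\ge1$. We rewrite \eqref{duhamel} as
\begin{equation}\label{crit}
e^{-z\ell_t}m_t(z)=e^{\psi t}B(z)+e^{\psi t}\int_t^\infty G_s(z)\,ds-\int_0^t\big(e^{\psi(t-s)}-e^{\psi t}\big)G_s(z)\,ds .
\end{equation}
Here $|B(z)|\le C|v|$ by Lemma \ref{lem6}, and $|G_s(z)|\le C(1+s)^{-3/2}$. For $s\le t/2$ we have $|e^{\psi(t-s)}-e^{\psi t}|\le Cv^2se^{-cv^2t}$. Consequently
\[
m_t(z)=-\int_{t/2}^te^{\psi(t-s)}e^{z(\ell_t-\ell_s)}g_s(z)\,ds+O\big((t+|v|t^{3/2}+v^2t^2)e^{-cv^2t}\big).
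\]
Substituting $t-s=y/v^2$, we deduce that
\begin{equation}\label{mbound}
v^2|m_t(\ga+iv)|\le C,\qquad\text{and}\qquad v^2m_t(\ga+iv)\to-\frac{2\chi}{\vs^2}\quad\text{if }v\to0,\ v^2t\to+\infty .
\end{equation}

Next fix $\zeta$ and put $b=\vs^2\zeta^2/2$. Substituting $s=ty$ in \eqref{crit} and using dominated convergence, we find
\begin{equation}\label{mscale}
t^{-1}m_t(\ga+i\zeta/\sqrt t)\to iB'(\ga)\zeta e^{-b}+\tilde f(\zeta),
\end{equation}
where
\begin{align*}
\tilde f(\zeta)&=2\chi e^{-b}-\chi\int_0^1\big(e^{-b(1-y)}-e^{-b}\big)y^{-3/2}dy=2\chi\Big(1-b\int_0^1e^{-b(1-y)}y^{-1/2}dy\Big)\\
&=\int_0^\infty f(w)\cos(\zeta w)\,dw,\qquad f(w):=\frac{2\chi}{\vs^2}\,w\,e^{-w^2/(2\vs^2)} .
\end{align*}
The second equality is an integration by parts. The third follows from another integration by parts and the sine transform of the Gaussian function,
\[
\zeta\int_0^\infty e^{-w^2/(2\vs^2)}\sin(\zeta w)\,dw=2\sqrt b\,e^{-b}\int_0^{\sqrt b}e^{u^2}du=b\int_0^1e^{-b(1-y)}y^{-1/2}dy .
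\]

The bound in \eqref{mbound} is not integrable at $v=0$, so we take second differences. By \eqref{Fdef},
\begin{equation}\label{second}
F_t(y+h)+F_t(y-h)-2F_t(y)=\frac1\pi\int\hat k(v)e^{-ivy}(\cos vh-1)\,m_t(\ga+iv)\,dv .
\end{equation}
By \eqref{mbound} this is $O(|h|)$, uniformly in $t$ and $y$.

First take $k=k_0\ge0$ and $T\ge1$. For integers $j\ge0$, \eqref{second} gives $e_t(j)\le F_t(j)\le2F_t(-T)+C(j+T)$. For integers $j<0$ we have $e_t(j)\le1$. Since $k_0$ decays rapidly,
\[
F_t(-T)\le C+C\sum_{j\ge0}(j+T)^{-3}\big(F_t(-T)+j+T\big),
\]
with $C$ independent of $t$ and $T$. As $F_t(-T)$ is finite, a large fixed $T$ gives $\sup_tF_t(-T)<+\infty$. Thus
\begin{equation}\label{ebound}
e_t(y)\le C(1+\max\{y,0\})\qquad(y\in\RE).
\end{equation}

Now let $k\in\CK$ be arbitrary. By \eqref{ebound}, $F_t(0)$ and $F_t(-h_t)$ are bounded. Apply \eqref{second} with $y=0$ and $h=h_t$. We may assume that $h_t/\sqrt t\to w\in[0,+\infty)$. If $w=0$, substitute $v=\zeta/h_t$. By \eqref{mbound} and dominated convergence,
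\[
\frac{F_t(h_t)}{h_t}\to\hat k(0)\,\frac{2\chi}{\pi\vs^2}\int\frac{1-\cos\zeta}{\zeta^2}\,d\zeta=\hat k(0)\,\frac{2\chi}{\vs^2}.
\]
If $w>0$, substitute $v=\zeta/\sqrt t$ and use \eqref{mscale}, again with the domination given by \eqref{mbound}. The odd term integrates to zero, and Fourier inversion gives
\[
\frac{F_t(h_t)}{\sqrt t}\to\frac{\hat k(0)}\pi\int(\cos\zeta w-1)\tilde f(\zeta)\,d\zeta=\hat k(0)f(w).
\]
In both cases $F_t(h_t)/N_t\to\hat k(0)$, where $N_t:=\sqrt t\,f(h_t/\sqrt t)\asymp h_t$. By \eqref{ebound}, Lemma \ref{lem7} applies and proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $\varphi(s)=\CS(s)-s\mu(2)$. This function is convex, vanishes at $2$ and is negative on $(2,\delta]$. For $u\in\CN_t$ let $a_u=e^{-\mu(2)t}\beta_u$. By Proposition \ref{propW}, $V_\infty$ is centered, has variance $1$, and satisfies $P\{|V_\infty|>x\}=o(x^{-p})$. By the branching property, $V_\infty$ has the same law as $\sum_{u\in\CN_t}a_uV_\infty^{(u)}$, with independent copies $V_\infty^{(u)}$.

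Let $r\in(1,2)$ be such that $q:=rp<\delta$, and set
\[
\mathcal G=\E\,\bar\Phi\big(x/W_t(2)^{1/2}\big),\qquad\mathcal D=e^{\varphi(p)t}x^{-p},\qquad\mathcal R=x^{-q}\,\E\Big(\sum_{u\in\CN_t}a_u^p\Big)^r .
\]
By Lemma \ref{lem2}, for every $\eps>0$ there is $C_\eps$ such that, for all weights,
\[
\big|P\{S>1\}-\bar\Phi(1/b)-c_0^+\lm\big|\le\eps\big(\bar\Phi(1/b)+\lm\big)+C_\eps\lm^r ,
\]
since the last term takes care of the values of $\lm$ that are not small. Apply this conditionally to the weights $a_u/x$, once for $X$ and once for $V_\infty$. We get
\[
\big|P\{e^{-\mu(2)t}V_t>x\}-\mathcal G-c_0^+\mathcal D\big|+\big|P\{V_\infty>x\}-\mathcal G\big|\le2\eps(\mathcal G+\mathcal D)+C_\eps\mathcal R .
\]
It is therefore enough to show that, for some choice of $r$,
\begin{equation}\label{goal}
\mathcal R=o\big(\mathcal D+P\{V_\infty>x\}\big)\qquad\text{uniformly in }x\ge1 .
\end{equation}

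Expand $M_t(p)^2$ and group the off-diagonal terms by splittings, as in the proof of Lemma \ref{lem3}. The function $y^{r/2}$ is subadditive and concave, so
\[
\E M_t(p)^r\le e^{\CS(q)t}+2\,\E[(LR)^{q/2}]\int_0^te^{\CS(q)s}e^{r\CS(p)(t-s)}ds .
\]
Hence $\mathcal R\le C(1+t)\big(\mathcal D^r+e^{\varphi(q)t}x^{-q}\big)$. Since $\mathcal D\le e^{\varphi(p)t}$, we have $(1+t)\mathcal D^r=o(\mathcal D)$. If $\varphi'(p)<0$, choose $r$ so that $\varphi(q)<\varphi(p)$, and \eqref{goal} follows.

Suppose that $\varphi'(p)\ge0$. Then $\varphi$ is not affine, so it is strictly convex where finite. The number $\kappa:=\sup\{s:\varphi(s)\le0\}\ge\delta$ is finite, and $\varphi(\kappa)\le0$ by Fatou's lemma. We claim that, for each $k>\kappa$,
\begin{equation}\label{lower}
P\{V_\infty>x\}\ge cx^{-k}\qquad(x\ge1).
\end{equation}
Indeed, $\E\sum_{u\in\CN_T}a_u^k=e^{\varphi(k)T}$ with $\varphi(k)\in(0,+\infty]$. The particles with $a_u<2$ contribute at most $2^{k-2}$ to this mean. So there are $T$ and $n$ such that
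\[
\E\Big[\sum_{u\in\CN_T}a_u^k\,\J\{2\le a_u\le n\};\ \#\CN_T\le n\Big]\ge4 .
\]
Put $\Psi(x)=x^kP\{|V_\infty|>x\}$, and choose $x_0$ with $nP\{|V_\infty|>x_0/n\}\le1$. We use L\'evy's inequality for the symmetric variables $a_uV_\infty^{(u)}$, and $1-e^{-y}\ge y/2$ on $[0,1]$. For $x\ge x_0$ they give
\[
\Psi(x)\ge\frac14\,\E\Big[\sum_{u\in\CN_T}a_u^k\,\Psi(x/a_u)\,\J\{2\le a_u\le n\};\ \#\CN_T\le n\Big]\ge\inf_{[x/n,\,x/2]}\Psi .
\]
As $V_\infty$ is unbounded, $\inf_{[x_0/n,\,x_0]}\Psi>0$. Induction over the intervals $[2^jx_0,2^{j+1}x_0]$ proves \eqref{lower}.

By strict convexity, $\varphi(q)<\varphi(p)(\kappa-q)/(\kappa-p)$. Choose $k>\kappa$ so close to $\kappa$ that $\varphi(q)<\eta\varphi(p)$, where $\eta=(k-q)/(k-p)\in(0,1)$. Then
\[
(1+t)e^{\varphi(q)t}x^{-q}=o\big(e^{\eta\varphi(p)t}x^{-q}\big),\qquad e^{\eta\varphi(p)t}x^{-q}=\mathcal D^\eta(x^{-k})^{1-\eta}\le\mathcal D+x^{-k}.
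\]
With \eqref{lower}, this proves \eqref{goal}.
\end{proof}

\end{document}
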